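\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Unbounded delayed triggering of earthquakes: Exact bounds for a statistical model of seismicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Unbounded delayed triggering of earthquakes}
\shortauthor{}
\institute{}

\abstract{
I analyze dynamic triggering in the two-dimensional Olami-Feder-Christensen model with random thresholds and structural relaxation. Simulations by Jagla indicated that a transient perturbation produces about twenty delayed events per immediate one, and that this ratio changes little with the intensity of the perturbation or, once it is large, with the relaxation rate. Here I prove that in the limit of fast relaxation the ratio is unbounded. For a weak stress pulse on a fault of side $L$, in the long-time state generated by tectonic loading, it grows at least as $\ln L/\ln\ln L$. For a freshly prepared fault in which a finite fraction $\epsilon$ of the sites is destabilized, it grows at least as a power of $1/\epsilon$ in the thermodynamic limit, so that no linear regime exists. Both results hold for every dissipative value of the coupling and every width of the Gaussian threshold distribution. They include all generations of triggered events and use no mean-field or scaling assumption. The amplification comes from a ring of excess stress that relaxation spreads around each rupture.}

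\begin{document}

\maketitle

\section{Introduction}

A fault can be activated from far away. Close to a large earthquake, new events are promoted by the lasting change of stress that the rupture leaves behind. At a distance of many rupture lengths this change is negligible, and all that reaches a fault is a train of seismic waves. Seismicity can nevertheless increase there, as it did after the 1992 Landers earthquake \cite{hill,freed}. This dynamic triggering has been detected at strains as small as $3\times10^{-9}$ \cite{elst}, and much of it takes place when the waves are already gone.

Several explanations have been considered. The waves may bring forward failures that would have happened anyway \cite{gomberg}, or alter the frictional contacts of the fault \cite{parsons}. The late events may also be aftershocks of those that occur during the shaking \cite{brodsky}. In every case one would like to know how large the delayed effect can be, compared with the immediate one.

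Statistical models allow this question to be posed precisely. The Olami-Feder-Christensen (OFC) model \cite{ofc} produces realistic aftershock sequences when it is supplemented with random thresholds and structural relaxation \cite{jagla_pre,jagla_jgr,aragon}. Jagla \cite{jagla_epl} simulated its response to a transient perturbation and found about twenty delayed events per immediate one. The response was linear in the range explored, and its total size appeared to saturate for fast relaxation. Later analytical work on related viscoelastic models includes a mean-field theory \cite{jlr}, and an estimate of the aftershock rate that leaves out the stress changes caused by the aftershocks themselves \cite{jagla14}. To my knowledge, neither the ratio of delayed to immediate events nor its dependence on system size has been obtained analytically.

In this paper I show, for the lattice model of ref.~\cite{jagla_epl} with fast relaxation, that this ratio has no finite limit. On a tectonically loaded fault it diverges with the system size. On a freshly prepared fault of infinite size it diverges at least as a power law when the perturbation becomes weak. The reason is that relaxation makes the stress overshoot, at a distance $r$ from a rupture, by an amount of order $1/r^2$. This is not summable over the plane, and so sites on the verge of failure must become rare. The immediate response is proportional to their density, whereas the total response is tied to the tectonic load and remains finite.

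The idea that a long-range destabilizing interaction depletes nearly unstable sites and produces large cascades is familiar from Coulomb glasses and amorphous solids \cite{es,lin,mw}. Here the interactions are local and the long range is generated in the course of time. The correlations between sites, which such stability arguments usually neglect, can moreover be fully controlled. The next section defines the model, and the derivations follow.

\section{The model, and the measure of delayed triggering}

Each site $i$ of a periodic $L\times L$ square lattice carries a force $f_i$ and a threshold. When the force reaches the threshold the site topples: $f_i$ drops by 1, each of the four neighbors gains $\alpha$, and a new threshold is drawn from a Gaussian density $\rho$ (not truncated) of mean 1 and deviation $\sigma>0$. I take $0\le\alpha<1/4$ and write
\[
k=1-4\alpha,\qquad D=k-\alpha\nabla^2 ,
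\]
with $\nabla^2$ the lattice Laplacian. If each site $i$ topples $u_i$ times, the forces change by $-Du$. Unstable sites topple in some fixed order until none is left. This instantaneous process is an event, and the number of topplings is its seismic moment. Between events,
\begin{equation}
\frac{df_i}{dt}=V-R(\nabla^2\nabla^2 f)_i .
\label{dyn}
\end{equation}
This is the relaxation law of ref.~\cite{jagla_epl}, written with the sign that smooths the forces.

I work throughout in the limit $V/R\to0$ \cite{jagla_pre,aragon}, and measure time in units of $1/R$. Events then come in clusters. Between clusters all forces have a common value $F$, which rises with the applied load until some site topples. The load is then held fixed while relaxation makes the forces uniform again, triggering further events on the way.

The perturbation acts between clusters, at $t=0$, and forces a set $Z$ of sites to topple \cite{jagla_epl}. In model A each site belongs to $Z$ independently with probability $\epsilon$. In model B, $Z$ consists of the sites whose threshold is less than $F+\Delta f$, and $\epsilon$ denotes their mean fraction. The events of the resulting cluster that occur at $t>0$ are the delayed ones. There is no background to subtract on this time scale. Since there are at most $|Z|$ immediate events, a conservative measure of the amplification is
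\begin{equation}
G=\frac{\langle\text{number of delayed events}\rangle}{\langle |Z|\rangle},
\end{equation}
where brackets denote the average over realizations.

I consider two situations. A \emph{fresh fault} has a uniform force $F$ and independent thresholds, conditioned only to exceed $F$. A \emph{running fault} starts fresh with $F=0$, evolves under tectonic loading, and is perturbed at a load chosen uniformly in $[0,W]$. Large values of $W$ give the long-time average.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\alpha$ and $\sigma$ and, in statements about a fresh fault, on its $F$. I write $z_+=\max(z,0)$.

\section{Results}

It is useful to see first a case in which the amplification is limited. Replace the last term of eq.~(\ref{dyn}) by $+R\nabla^2f$ and take $\alpha=0$. Then no force exceeds $F$ during a cluster. Only the forced sites topple, and each of them stops at the latest when it draws a threshold above $F$. Hence $G\le1/\int_F^\infty\rho$ for all $L$ and $\epsilon$. On a running fault $F\le W$, and the same bound holds with $W$ in place of $F$. With the double Laplacian the outcome is very different, for every $0\le\alpha<1/4$ and $\sigma>0$.

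\medskip\noindent\textbf{Result 1.} \emph{On a running fault with perturbation B, the limit $G_0=\lim_{\Delta f\to0}G$ exists. For all $W\ge1$ and $L\ge C$,}
\begin{equation}
G_0\ge c\,\frac{\ln L}{\ln\ln L}.
\label{res1}
\end{equation}

\noindent\textbf{Result 2.} \emph{On a fresh fault with perturbation A or B, there is an exponent $\delta=\delta(\alpha,\sigma,F)>0$ such that, for all small enough $\epsilon$,}
\begin{equation}
\liminf_{L\to\infty}G\ge c\,\epsilon^{-2\delta}.
\label{res2}
\end{equation}
\emph{For $L\ge\epsilon^{-1/2}$, the moment $S(t)$ released up to time $t$ obeys}
\begin{equation}
\langle S(t)\rangle\ge c\,\epsilon L^2\,t^{\delta},\qquad 1\le t\le\epsilon^{-2}.
\label{res2t}
\end{equation}

The bound (\ref{res1}) is uniform in $W$, so nothing has to be assumed about the approach to a steady state. I begin the proofs with some general relations for the moment and the number of events. I then show how a cluster grows from one length scale to the next, and deduce the two results.

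\medskip\noindent\emph{The released moment.} Let $\theta_{i,0}$ be the threshold of site $i$ at the start of the period under study. Let $\theta_{i,1},\theta_{i,2},\dots$ be the ones it will receive, which can be drawn in advance. The total moment is $S=\sum_iu_i$. Whether $u_i\ge l$ does not depend on $\theta_{i,l}$. This gives Wald's identity: for any function $\chi\ge0$,
\begin{equation}
\Big\langle\sum_{l=1}^{u_i}\chi(\theta_{i,l})\Big\rangle=\langle u_i\rangle\int\chi(z)\rho(z)\,dz .
\label{wald}
\end{equation}

Consider the energy $Q=\frac12f\cdot D^{-1}f\ge0$, which equals $L^2F^2/2k$ in a uniform state. Relaxation cannot increase it, because $D$ is positive and commutes with $\nabla^2$. A toppling at $i$ changes it by $\frac12-f_i=-\frac14+(\frac34-f_i)$. The first toppling of a site occurs at a force not smaller than the initial $F$, and the later ones at forces not smaller than $\theta_{i,1},\theta_{i,2},\dots$ Define
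\[
\xi_i=\sup_{n\ge0}\sum_{l=1}^n\left(\tfrac34-\theta_{i,l}\right).
\]
These are the maxima of independent Gaussian walks with negative drift, so they have a finite mean. Adding up the changes of $Q$ in a cluster gives
\begin{equation}
\frac S4\le L^2\Big(\frac{F^2}{2k}+|F|+1\Big)+\sum_i\xi_i .
\label{finite}
\end{equation}
In particular, every cluster is finite.

On the unperturbed running fault, a load increment $dw$ adds $L^2F\,dw/k$ to $Q$, and $F\le w$. The same argument gives $Q+S/4\le L^2(W^2/2k+1)+\sum_i\xi_i$ at load $W$, and so $\langle F^2\rangle\le W^2+C$. The balance of forces reads $kS=L^2(W-F)$. Therefore the moment released in $[0,W]$ satisfies
\begin{equation}
\langle S\rangle\le CL^2W\qquad(W\ge1).
\label{budget}
\end{equation}

\medskip\noindent\emph{Force records.} Let the record $m_i$ be the supremum of the forces that the current threshold of site $i$ has withstood. The list of past topplings determines all past forces, and the only thing it reveals about a current threshold is that it exceeds $m_i$. Given this history, the current thresholds are therefore independent, each with density $\rho$ conditioned to lie above its record. In model B I also condition on $Z$, which raises the records of the other sites to at least $F+\Delta f$.

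The growth of records was used in ref.~\cite{jagla14} to estimate aftershock rates. An exact version follows from the hazard function
\[
h(z)=\rho(z)\Big/\int_z^\infty\rho ,
\]
which for a Gaussian is positive, continuous and increasing, with $h(z)\le C(1+z_+)$. Single out one threshold $\theta$ and run the dynamics with $\theta$ replaced by $+\infty$. This auxiliary run is independent of $\theta$, and coincides with the true one until $\theta$ is reached. Let $\Gamma$ be any set of force values determined by the auxiliary run (and lying above the initial record, if $\theta$ is already in place at the start). Then
\begin{equation}
{\rm Prob}(\theta\in\Gamma)=\Big\langle\int_{\Gamma\cap\{z<\theta\}}h(z)\,dz\Big\rangle .
\label{hazard}
\end{equation}
I use this identity in two ways.

First, consider a cluster that starts at force $F$. Let $y$ be a site that is either forced or has initial record at most $F+g$, with $g\ge0$. For each threshold of $y$ (other than one discarded by forcing), let $\Gamma$ be the interval from $F+g$ up to the largest force that this threshold meets by time $t$. The interval is empty if no force above $F+g$ is met. If $\theta\in\Gamma$, the threshold has been broken by time $t$. On the right side of eq.~(\ref{hazard}), the threshold in place at time $t$ contributes at least $h(F)(f_y(t)-F-g)_+$. Summing over the thresholds of $y$,
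\begin{equation}
\langle u_y(t)\rangle\ge h(F)\,\big[\langle f_y(t)\rangle-F-g\big].
\label{slip}
\end{equation}
The forces are linear in the topplings, so this is a closed inequality for the mean activity.

Second, let $\Gamma$ be the set of record values that are attained continuously, by loading or relaxation. Now $\theta\in\Gamma$ means that this threshold starts an event, and simultaneous starts have probability zero. Hence the mean number $\langle n\rangle$ of events started by loading or relaxation is the mean integral of $h$ over all record values swept continuously.

To bound this integral, let $I_i$ be the net force that site $i$ receives through eq.~(\ref{dyn}), and suppose that initially $m_i\le F+g$ on all unforced sites. The difference $m_i-f_i$ is non-negative and never increases in an event. Between events it changes by $dm_i-dI_i$. The records of site $i$ therefore sweep continuously a total length of at least $(I_i-g)_+$. Little of this length lies below a level $b\le F-1$. Indeed, the record restarts at $F-1$ or higher after the first toppling, and at $\theta_{i,l}-1$ or higher when $\theta_{i,l}$ is broken. By eq.~(\ref{wald}), the mean length swept below $b$ is at most $e(b)\langle S\rangle$, where $e(b)=\int(b+1-z)_+\rho(z)\,dz$. Thus
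\begin{equation}
\langle n\rangle\ge h(b)\Big[\Big\langle\sum_i(I_i-g)_+\Big\rangle-e(b)\langle S\rangle\Big],
\label{events}
\end{equation}
and $e(b)\to0$ as $b\to-\infty$.

On the unperturbed running fault $g=0$ and $\sum_iI_i=L^2W$. By eq.~(\ref{budget}), a fixed and sufficiently negative $b$ gives, for the number of events in $[0,W]$,
\begin{equation}
\langle n\rangle\ge cL^2W .
\label{rate}
\end{equation}
So the load cannot be released by just a few very large events.

\medskip\noindent\emph{Response to a weak pulse.} Between clusters, call a site \emph{exposed} if $m_i=F$. Let $\phi$ be the fraction of exposed sites, and put
\[
s=h(F)\,\phi .
\]
Given the history, loading starts a cluster at each exposed site at a rate $h(F)$ per unit load, and at no other site. A pulse of type B forces each exposed site with probability $h(F)\Delta f+o(\Delta f)$. For small enough $\Delta f$ it forces no other site, and it forces two or more with probability $O(\Delta f^2)$. To first order, the pulse and the load thus start the same clusters with the same weights.

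Let $X$ be any property of a cluster with $0\le X\le S$. Let $X_1$ be its mean, given the history, when one exposed site chosen at random is forced. Then
\begin{equation}
\lim_{\Delta f\to0}\frac{\langle X\rangle_{\rm pulse}}{\Delta f}=L^2\,\overline{sX_1}=\frac1W\Big\langle\sum_{\rm clusters}X\Big\rangle .
\label{linear}
\end{equation}
The bar averages over histories and over the load in $[0,W]$, and the sum runs over the clusters of the unperturbed fault. The limit commutes with the average by dominated convergence. In fact, for $\Delta f\le1$ the set $Z$ is non-empty with probability at most $L^2h(W+1)\Delta f$, while the bound (\ref{finite}) has a finite mean and, given the history, is independent of $Z$.

Equation~(\ref{linear}) is an exact form of the clock-advance picture \cite{gomberg}. If $X$ counts the events of a given size, it shows that the triggered events, taken together, have the same magnitude distribution as the background. This was observed numerically in ref.~\cite{jagla_epl}. Taking for $X$ the number of forced sites, and then the number of delayed events, gives
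\begin{equation}
G_0+1=\frac{\langle n\rangle}{L^2W\,\overline s}\ge\frac c{\overline s},
\label{gain}
\end{equation}
where eq.~(\ref{rate}) was used. To obtain Result 1, I must show that $\overline s$ is small.

\medskip\noindent\emph{The ring of excess stress.} During a cluster,
\[
f_y(t)=F-\sum_{(z,t'):\,t'\le t}K(y-z,t-t'),
\]
where $(z,t')$ runs over the positions and times of the topplings. On the infinite lattice,
\[
K(y,t)=\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\,(k+\alpha\omega_q)\,e^{-\omega_q^2t+iq\cdot y},
\]
with $\omega_q=4-2\cos q_1-2\cos q_2$. Put $\tau=(1+t)^{1/4}$. The $q$-derivatives of order $\nu\le4$ of $(k+\alpha\omega_q)e^{-\omega_q^2t}$ are bounded by $C\tau^\nu e^{-c|q|^4t}$. Estimating the integral directly, and also after four integrations by parts, gives
\begin{equation}
|K(y,t)|\le\frac{C\tau^2}{(\tau+|y|)^4}.
\label{kbound}
\end{equation}
Periodic images add at most $C\tau^2/L^4$. So eq.~(\ref{kbound}) also holds on the periodic lattice as long as $\tau\le L$.

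Rescaling $q$ shows that, as $t\to\infty$ on the infinite lattice, $t^{1/2}K(y,t)-k\Psi(|y|/t^{1/4})\to0$ uniformly in $y$. Here $\Psi$ is the inverse Fourier transform of $e^{-|q|^4}$. This function is well known to change sign: it has unit integral and zero second moment. Choose $a>0$ with $\Psi(a^{-1/4})<0$.

Fix a forced site $x$, and assign to each toppling $(z,t')$ the space-time distance
\[
d=\max\big(|z-x|,\;t'^{\,1/4}\big).
\]
Observe a site $y$ at distance $r$ from $x$ during the window $ar^4\le t\le(1+\eta)ar^4$, where $\eta<1/2$ is a small constant. If $d\le\eta r$, the ratio $|y-z|/(t-t')^{1/4}$ is close to $a^{-1/4}$. For $r\le\eta L$ the periodic images contribute at most $C\eta^4/r^2$. Hence $\eta$ and $r_0$ can be fixed so that, for $r_0\le r\le\eta L$ and throughout the window,
\begin{equation}
-K(y-z,t-t')\ge c/r^2\qquad(d\le\eta r).
\label{ring}
\end{equation}
All the early topplings near $x$ thus \emph{raise} the force at $y$.

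The other topplings may lower it, but only by a limited amount. For any toppling, the average of $|K|$ over the window (with $K=0$ for $t<t'$) obeys
\begin{equation}
|K|_{\rm av}\le\frac C{r^2}\,\psi(d/r),\qquad\psi(v)=\frac1{1+v^4}.
\label{far}
\end{equation}
To see this, note that eq.~(\ref{kbound}) always gives $|K|_{\rm av}\le Cr^{-4}\int_0^{2ar^4}t^{-1/2}dt\le C/r^2$. If $d>r\max(2,(2a)^{1/4})$, then either the toppling comes after the window, or $|y-z|\ge d/2$ and $|K|\le Cr^2/d^4$.

\medskip\noindent\emph{Growth of a cluster.} Let $\ell_j=\eta4^j$, and measure the mean moment at scale $j$ by
\[
T_j=\Big\langle\sum_{\rm topplings}\psi(d/\ell_j)\Big\rangle .
\]
The average is taken at fixed history and fixed $Z$. Clearly $1\le T_j\le T_{j+1}\le\langle S\rangle$. Let $Y_j$ be the part of $T_j$ that comes from $d>\ell_j$, and let $P_j\ge1$ be the mean number of topplings with $d\le\ell_j$. Since $\psi(v/4)\ge\frac32\psi(v)$ for $v\ge1$,
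\begin{equation}
T_j\le P_j+Y_j,\qquad T_{j+1}\ge T_j+\tfrac12Y_j .
\label{TPY}
\end{equation}

Call $j$ admissible if $r_0\le4^j\le\eta L/6$. Take such a $j$ and a site $y$ with $4^j\le|y-x|\le6\cdot4^j$. Apply eq.~(\ref{ring}) to the topplings with $d\le\ell_j$, and eq.~(\ref{far}) to the rest. The window average of $\langle f_y\rangle-F$ is then at least $16^{-j}(c_1P_j-C_1Y_j)$, with fixed positive constants $c_1$ and $C_1$.

Let $B$ be a set of such sites for which eq.~(\ref{slip}) holds with $g\le\frac12c_116^{-j}$, and put $\beta=h(F)|B|/16^j$. Average eq.~(\ref{slip}) over the window of each $y\in B$, and sum over $B$. The topplings counted on the left have $4^j\le d\le C4^j$, so their mean number is at most $CY_j$. Therefore
\[
CY_j\ge\beta\left(\tfrac12c_1P_j-C_1Y_j\right).
\]
This implies $Y_j\ge c\min(\beta,1)P_j$, and eq.~(\ref{TPY}) yields
\begin{equation}
T_{j+1}\ge\big[1+c\min(\beta,1)\big]\,T_j .
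\label{growth}
\end{equation}
This is the central step. Either the ring triggers new topplings at scale $j$, or it is cancelled by other topplings at that scale or beyond. In both cases the cluster grows. The argument is unchanged if only the topplings up to some time $t\ge2a(6\cdot4^j)^4$ are counted.

\medskip\noindent\emph{Proof of Result 1.} Let $S_1$ be the mean moment of the cluster started at a random exposed site $x$. I claim that there is a constant $\gamma>0$ such that, whatever the value of $F$ and the arrangement of the exposed sites,
\begin{equation}
S_1\ge c\,L^{\gamma\min(s,1)} .
\label{cluster}
\end{equation}

To find enough exposed sites around $x$, I use an entropy count over scales, a standard device in fractal geometry \cite{hs}. Place the lattice in a square of side $4^J$, with $4^{J-1}<L\le4^J$, and divide this square repeatedly into 16 equal blocks. Call the scale $j$ \emph{good} for $x$ if it is admissible and the block of side $4^{j+1}$ containing $x$ has two properties: it holds at least $\phi16^j/2$ exposed sites, and each of its 16 sub-blocks holds at least $1/32$ of them. Some sub-block does not touch the one containing $x$. Its exposed sites form a set $B$ with $g=0$ and $\beta\ge s/64$.

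The blocks that lack the first property hold together fewer than $\phi16^{J-1}/2<\phi L^2/2$ exposed sites. This property therefore fails with probability at most $1/2$ at each scale. For the second, specify $x$ by $J$ successive choices of a sub-block. The mean entropies of these choices add up to $\ln(\phi L^2)$, which falls short of $J\ln16$ by at most $\ln(16/\phi)$. Each entropy is at most $\ln16$, and it is at most $\ln16-c$ when some sub-block has weight below $1/32$. So the second property fails, on average, at no more than $C\ln(16/\phi)$ scales.

There are at least $J-C$ admissible scales. If $\phi\ge L^{-\kappa}$, with $\kappa$ a small fixed number, the mean number of good scales is then at least $J/4-C$. Equation~(\ref{growth}) and Jensen's inequality give $S_1\ge[1+c\min(s,1)]^{J/4-C}$, which is eq.~(\ref{cluster}).

If $\phi<L^{-\kappa}$ and $h(F)\le L^{\kappa/2}$, then $s\ln L\le C$, and eq.~(\ref{cluster}) follows from $S_1\ge1$. Finally, let $h(F)>L^{\kappa/2}$. At the end of the first event the site $x$ is stable, so $F-u_x\le f_x<\theta_{x,u_x}$. Equation~(\ref{wald}) with $\chi(z)=|z|$ gives $F\le C\langle u_x\rangle$. Thus $S_1\ge c(1+F_+)\ge c\,h(F)>cL^{\kappa/2}$. Choosing $\gamma\le\kappa/2$, eq.~(\ref{cluster}) holds in all cases.

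Now take $X=S$ in eq.~(\ref{linear}) and use eq.~(\ref{budget}). This gives $\overline{sS_1}\le C$, and hence
\[
\overline{s\,L^{\gamma\min(s,1)}}\le C .
\]
Split the average of $s$ at $s_*=\ln\ln L/(\gamma\ln L)$, which is less than 1 for large $L$. Then
\begin{equation}
\overline s\le s_*+CL^{-\gamma s_*}\le C\,\frac{\ln\ln L}{\ln L}.
\label{sbar}
\end{equation}
Together with eq.~(\ref{gain}), this proves Result 1.

\medskip\noindent\emph{Proof of Result 2.} On a fresh fault the sites belong to $Z$ independently, with probability $\epsilon$, in both models. Given $Z$, eq.~(\ref{slip}) holds at every site, with $g=0$ in model A and $g=\Delta f$ in model B. In the latter $1-\epsilon\le e^{-h(F)\Delta f}$, so $g\le C\epsilon$ in both cases.

Fix $1\le t\le\epsilon^{-2}$, put $\ell=t^{1/4}$, and count only the topplings up to time $t$. Around any $x\in Z$, take for $B$ the whole annulus $4^j\le|y-x|\le6\cdot4^j$. Equation~(\ref{growth}) then holds with $\beta\ge c$ for all $j$ with $r_0\le4^j\le c\ell$. Iterating it gives, for some $\delta>0$,
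\[
\Big\langle\sum_{\rm topplings}\psi(|z-x|/\ell)\Big\rangle\ge c\,t^\delta .
\]
Sum this over the sites $x\in Z$ that have no other site of $Z$ within a distance $\ell$. Because these sites are well separated, each toppling receives a total weight of at most $C$. Because $\ell\le\epsilon^{-1/2}$, their mean number is at least $c\epsilon L^2$. This proves eq.~(\ref{res2t}). At $t=\epsilon^{-2}$ it shows that the whole cluster has
\begin{equation}
\langle S\rangle\ge cL^2\epsilon^{1-2\delta}.
\label{Stot}
\end{equation}

It remains to convert moment into delayed events. Let $u_0=S/L^2$. The final force is $F-ku_0$, so $I=D(u-u_0)$ and $\sum_iI_i=0$. The triangle inequality gives $\sum_i|(Dv)_i|\ge k\sum_i|v_i|$ for any $v$, and therefore
\[
\sum_i(I_i)_+\ge\frac k2\sum_i|u_i-u_0| .
\]
By eq.~(\ref{finite}) and the law of large numbers, there are an integer $U$ and a number $p_0>0$, independent of $\epsilon$, for which two things hold with probability tending to 1 as $L\to\infty$. One is that $u_0\le U$. The other is that, for each $l=1,\dots,U$, at least $p_0L^2$ sites have $\theta_{i,l}<F-U$. Such sites cannot end with $u_i=l$, since they would be unstable. The exceptional realizations contribute $o(L^2)$ to $\langle S\rangle$, because $L^{-2}\sum_i\xi_i$ converges in mean.

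If $u_0\le1/2$, at least half of the sites have $u_i=0$, and $\sum_i|u_i-u_0|\ge S/2$. Otherwise, taking for $l$ the integer nearest to $u_0$ gives $\sum_i|u_i-u_0|\ge p_0L^2/2\ge p_0S/2U$. Equation~(\ref{events}), with $b$ sufficiently negative, now bounds the number of delayed events:
\[
\langle n\rangle\ge c\langle S\rangle-C\epsilon L^2-o(L^2).
\]
Inserting eq.~(\ref{Stot}) and dividing by $\langle|Z|\rangle=\epsilon L^2$ proves eq.~(\ref{res2}).

\section{Conclusions}

I have proved that delayed dynamic triggering occurs in the two-dimensional OFC model with fast structural relaxation, and that it exceeds immediate triggering by an unbounded factor. On a running fault, a weak pulse triggers as many events as a tectonic load of the same size. The number of sites that it destabilizes directly, per unit area and amplitude, tends to zero as the fault grows. By eq.~(\ref{linear}), this also means that the fraction of spontaneous events that are aftershocks tends to one, although the model is dissipative and no parameter is tuned.

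On a fresh fault the response is not linear. Equation~(\ref{res2t}) excludes a moment release that is proportional to $\epsilon$ and whose rate follows an Omori law $t^{-p}$ with $p\ge1$. Both results rest on the change of sign of the relaxation kernel. The single and double Laplacians, which give similar results in simulations \cite{jagla_pre,aragon}, are thus not equivalent in general: at $\alpha=0$ both results hold for the second and fail for the first.

The results are lower bounds with unoptimized constants, and they concern the limit $V/R\to0$. They do not conflict with the factor of twenty measured in ref.~\cite{jagla_epl} at finite $L$, $\epsilon$ and $R/V$, but they show that it is not a limiting value of the model. In Result 1 the amplitude is sent to zero before $L$ grows. Result 2 treats finite amplitudes, but for a state that, by eq.~(\ref{sbar}), is not typical of a running fault. The exact rate of divergence, and the response of a running fault at finite amplitude and finite $R/V$, remain to be determined.

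\end{document}
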